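\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,shuffle}
\usepackage[margin=24mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal A}
\newcommand{\h}{\mathfrak H}
\newcommand{\M}{\mathcal M}
\newcommand{\Sc}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\ZAf}{\mathcal Z_{\mathcal A}^{\mathrm f}}
\newcommand{\ZBf}{\mathcal Z_{\mathcal A_2}^{\mathrm f}}
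\newcommand{\za}[1]{\zeta_{\mathcal A}(#1)}
\newcommand{\zb}[1]{\zeta_{\mathcal A_2}(#1)}
\newcommand{\zaf}[1]{\zeta_{\mathcal A}^{\mathrm f}(#1)}
\newcommand{\zbf}[1]{\zeta_{\mathcal A_2}^{\mathrm f}(#1)}
\newcommand{\zm}[1]{\zeta^{\mathfrak m}(#1)}
\newcommand{\zz}[1]{\mathfrak z(#1)}
\newcommand{\zzf}[1]{\mathfrak z^{\mathrm f}(#1)}
\newcommand{\zl}{\widetilde{\mathfrak z}}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bQ}{\mathbf Q}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\wt}{wt}

\title{Finite multiple zeta values and products of Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11M32; Secondary 11F11, 11F67}
\keywords{finite multiple zeta values, double harmonic sums, supercongruences, Eisenstein series, period polynomials}

\begin{document}

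\begin{abstract}
Finite multiple zeta values of even weight $k$ and depth at most four are known to satisfy relations coming from cusp forms of weight $k$. We show that modular forms of the weights $k-2$ and $k+2$ also occur, as quotients of the formal version of this space. In both quotients, products of two finite zeta values become products of two Eisenstein series. The kernel of the first map consists of the values that are detected by double harmonic sums of weight $k-1$ modulo $p^2$. The kernel of the second is spanned by the values $\zeta_{\mathcal A}(a,1,b)$. As a result we determine all formal linear relations among double harmonic sums of odd weight modulo $p^2$, and every linear relation among products of two Eisenstein series gives a supercongruence for these sums.
\end{abstract}

\maketitle

\section{Introduction}

For $n\geq1$ put $\A_n=\prod_p\ZZ/p^n\ZZ\big/\bigoplus_p\ZZ/p^n\ZZ$, where $p$ runs over the primes. For positive integers $k_1,\ldots,k_r$ let
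\begin{align*}
 \zeta_{\A_n}(k_1,\ldots,k_r)
 =\left(\sum_{p>m_1>\cdots>m_r>0}
 \frac{1}{m_1^{k_1}\cdots m_r^{k_r}}\bmod p^n\right)_p\in\A_n.
\end{align*}
For $n=1$ we write $\A=\A_1$, and these are the \emph{finite multiple zeta values} of Kaneko and Zagier~\cite{KZ}. The values for $n\geq2$ were studied by Rosen~\cite{Ro} and Zhao~\cite{Zh}. The role of the Riemann zeta values is played by $\zz{n}=(B_{p-n}/n)_p\in\A$, which vanishes for even $n$.

Kaneko and Zagier observed that the finite values of even weight $k$ and depth at most four satisfy one relation for each cusp form of weight $k$. Bachmann and Risan~\cite{BR} explained this in the algebra $\ZAf$ of formal finite multiple zeta values, which is defined by the stuffle and linear shuffle relations. Let $V_k\subset\ZAf$ be the span of the values of weight $k$ and depth at most four. They identified $V_k$ with a quotient of the formal double zeta space of Gangl, Kaneko and Zagier~\cite{GKZ}, and obtained
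\begin{align}\label{eq:dim-V}
 \dim_\QQ V_k=\frac k2-2-\dim_\QQ\Sc_k.
\end{align}
Here $\Sc_k\subset\M_k$ are the spaces of cusp forms and modular forms of weight $k$ for $\SL_2(\ZZ)$ with rational Fourier coefficients. The double zeta symbols correspond to explicit elements $y_1,\ldots,y_{k-1}\in V_k$, which go back to Kina and are recalled in \eqref{eq:y}.

In that description, cusp forms enter through relations, and only their even period polynomials are visible. In this paper we map $V_k$ onto spaces of modular forms and identify the kernels.

Our starting point is the double harmonic sum modulo $p^2$. In even weight it is a rational multiple of $p\,\zz{a+b+1}$, see for instance~\cite{OSS}. To treat odd weight, we define in Section~\ref{sec:mod-p2} the analogue $\ZBf$ of $\ZAf$. It contains an element $t$ with $t^2=0$ which stands for $p$, and $\ZBf/t\ZBf=\ZAf$. A superscript $\mathrm f$ always indicates a formal value.

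\begin{mainthm}\label{main:double}
Let $k\geq6$ be even. There is a lift $\zl\in\ZBf$ of $\zzf{k-1}$ such that
\begin{align}\label{eq:intro-double}
 \zbf{a,b}=(-1)^a\binom{k-1}{a}\zl+t\,\bigl(a\,y_{a+1}-b\,y_{b+1}\bigr)
 \qquad(a+b=k-1).
\end{align}
These values span a space of dimension $\lfloor(k-1)/3\rfloor$. All linear relations among them follow from the reversal and linear shuffle relations in depth two.
\end{mainthm}

Thus double harmonic sums modulo $p^2$ detect elements of $V_k$. They do not detect all of them, and the obstruction is a modular form. For even $n,a,b\geq2$ put
\begin{align}\label{eq:eisenstein}
 G_n=-\frac{B_n}{2\,n!}+\frac1{(n-1)!}\sum_{j\geq1}\sigma_{n-1}(j)q^j,
 \qquad
 E_{a,b}=G_aG_b+\delta_{a,2}\frac{G_b'}{2b}+\delta_{b,2}\frac{G_a'}{2a},
\end{align}
where $G'=q\,dG/dq$. The derivative terms, which are those of~\cite{GKZ}, ensure that $E_{a,b}\in\M_{a+b}$.

\begin{mainthm}\label{main:lower}
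For every even $k\geq6$ there is a surjective linear map $\Phi_k^-:V_k\to\M_{k-2}$ with
\[
 \Phi_k^-\bigl(\zzf{a+1}\zzf{b+1}\bigr)=\frac{E_{a,b}}{ab}
 \qquad(a,b\geq2\text{ even},\ a+b=k-2).
\]
An element $\xi\in V_k$ lies in its kernel if and only if $t\xi$ is a rational linear combination of the values $\zbf{a,b}$ of weight $k-1$.
\end{mainthm}

In particular, every linear relation among the $E_{a,b}$ yields a supercongruence. For example, the identity $10E_{4,4}=7E_{2,6}$ corresponds to
\begin{align}\label{eq:intro-example}
 252\,\zb{8,1}+119\,\zb{7,2}+24\,\zb{6,3}
 =p\,\bigl(160\,\zz5^2-84\,\zz3\zz7\bigr).
\end{align}

The second modular quotient raises the weight.

\begin{mainthm}\label{main:upper}
For every even $k\geq6$ there is a surjective linear map
\[
 \Phi_k^+:V_k\longrightarrow\M_{k+2}/\QQ G_{k+2}\simeq\Sc_{k+2}
\]
with $\Phi_k^+(\zzf r\zzf s)=G_{r+1}G_{s+1}$ for odd $r,s\geq3$ with $r+s=k$. Its kernel is spanned by the values $\zaf{a,1,b}$ of weight $k$, and has dimension $\lfloor(k-2)/3\rfloor$.
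\end{mainthm}

The two obstructions are independent of each other.

\begin{mainthm}\label{main:joint}
For every even $k\geq6$, the map $(\Phi_k^-,\Phi_k^+):V_k\to\M_{k-2}\oplus\Sc_{k+2}$ is surjective. Equivalently, $V_k=\ker\Phi_k^-+\ker\Phi_k^+$.
\end{mainthm}

We mention the closest earlier results apart from~\cite{BR}. Hara, Sakugawa and Tasaka~\cite{HST} proved that symmetric double Eisenstein series satisfy the linear shuffle relations and span a space of dimension $\lfloor w/3\rfloor$ in odd weight $w$. By Main Theorem~\ref{main:double}, formal double harmonic sums modulo $p^2$ therefore satisfy exactly the same linear relations as these series. Cusp forms of two neighbouring weights also occur for real double zeta values of odd weight, by work of Zagier~\cite{Za2} and Ma~\cite{Ma}. The device of shifting the weight by differentiating a period polynomial is already present there.

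All identities and spanning statements in this paper hold for the actual values in $\A$ and $\A_2$, see Corollary~\ref{cor:actual}. The lower bounds for dimensions, and the existence of the maps $\Phi_k^\pm$, are proved only for formal values. The maps descend to $\A$ if $V_k\to\A$ is injective, which is the main conjecture of~\cite{BR}. We prove neither that conjecture nor the parity conjecture of~\cite{BR} in higher depth.

Section~\ref{sec:prelim} recalls the results of~\cite{BR} that we need and computes the motivic images of the elements $y_r$. Section~\ref{sec:mod-p2} introduces $\ZBf$ and proves \eqref{eq:intro-double}. Section~\ref{sec:eisenstein} describes the relations among the $E_{a,b}$. The proofs of the main theorems are completed in Section~\ref{sec:quotients}.

\section{Formal finite and motivic multiple zeta values}\label{sec:prelim}

Throughout, $k\geq6$ is even and $m=k-2$. The partial derivatives of a function with respect to its first and second argument are written $\partial_1$ and $\partial_2$.

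\subsection{Formal finite values}

Let $\h^1=\QQ+\QQ\langle x,y\rangle y$, which is freely generated by the letters $z_n=x^{n-1}y$. We write $*$ and $\shuffle$ for the stuffle and shuffle products, and $R$ for the reversal of words in the $z_n$. The algebra $\ZAf$ is the quotient of $(\h^1,*)$ by the ideal generated by
\[
 w\shuffle v-(-1)^{\wt(w)}R(w)v
\]
for all words $w,v\in\h^1$. The class of $z_{k_1}\cdots z_{k_r}$ is $\zaf{k_1,\ldots,k_r}$. We put $\zzf1=0$ and $\zzf n=\frac1n\zaf{n-1,1}$ for $n\geq2$. This element maps to $\zz n$ in $\A$.

Let $\Hb$ be the algebra of motivic multiple zeta values modulo $\zm2$, see~\cite{Br}. Values with a non-admissible index are shuffle regularized with $\zm1=0$. Set $\mu=\frac12\sum_{n=1}^{k-1}\zzf n\zzf{k-n}$, and for $1\leq r\leq k-1$ set
\begin{align}\label{eq:y}
 y_r=(-1)^r\sum_{n=1}^{k-2}\left(\binom nr-\frac12\binom{k-1}r\right)
 \bigl(\zaf{n,1,k-1-n}-\zzf n\zzf{k-n}\bigr)-\delta_{r,1}\mu.
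\end{align}
We use the two polynomials
\[
 \bZ(X,Y)=\sum_{r+s=k}y_rX^{r-1}Y^{s-1},\qquad
 \bP(X,Y)=\sum_{r+s=k}\zzf r\zzf sX^{r-1}Y^{s-1}-\mu(X^m+Y^m).
\]

\begin{dfn}\label{def:solution}
A \emph{solution} is a homogeneous polynomial $Z(X,Y)$ of degree $m$ such that $Z(0,Y)=0$, the polynomial $P(X,Y)=Z(X,Y)+Z(Y,X)$ is even in each variable, and
\begin{align}\label{eq:shuffle}
 P(X,Y)=Z(X+Y,Y)+Z(X+Y,X).
\end{align}
\end{dfn}

Solutions are the realizations of the reduced formal double zeta space of~\cite{BR}. Setting $X=0$ in \eqref{eq:shuffle} gives $Z(Y,Y)=Z(0,Y)=0$, so every solution satisfies
\begin{align}\label{eq:P11}
 P(1,1)=0.
\end{align}

\begin{thm}[{Bachmann--Risan~\cite[Sections 3 and 5]{BR}}]\label{thm:BR}
\leavevmode
\begin{enumerate}[(i)]
\item For all $n,a,b\geq1$ one has $\zaf n=0$ and $\zaf{a,b}=(-1)^a\binom{a+b}a\zzf{a+b}$. Moreover, $\zzf n=0$ for even $n$, and $\sum_{a+b=k-1}\zaf{a,1,b}=0$.
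\item The polynomial $\bZ$ is a solution with $\bZ(X,Y)+\bZ(Y,X)=\bP(X,Y)$. The map $\lambda\mapsto\lambda(\bZ)$ is a bijection from the dual space $V_k^*$ to the space of solutions with rational coefficients, and \eqref{eq:dim-V} holds.
\item Sending each formal finite value to the motivic symmetric value with the same index defines a homomorphism $\rho:\ZAf\to\Hb$. It is injective on $V_k$, and $\rho(\zzf n)=\zm n$.
\end{enumerate}
\end{thm}

It will be convenient to invert \eqref{eq:y}.

\begin{lem}\label{lem:middle-one}
One has
\begin{align}\label{eq:middle-one}
 \sum_{a+b=k-1}\zaf{a,1,b}X^aY^b=X\,\bP(X,Y)+(Y-X)\,\bZ(Y-X,Y).
\end{align}
\end{lem}

\begin{proof}
Put $d_n=\zaf{n,1,k-1-n}-\zzf n\zzf{k-n}$. By Theorem~\ref{thm:BR}(i), we have $\sum_{n=1}^{k-2}d_n=-2\mu$. Multiplying \eqref{eq:y} by $(1-X)^r$ and summing over $r$ gives
\begin{align*}
 (1-X)\bZ(1-X,1)
 &=\sum_{n=1}^{k-2}d_n\Bigl(X^n-1-\tfrac12(X^{k-1}-1)\Bigr)-\mu(1-X)\\
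 &=\sum_{n=1}^{k-2}d_nX^n+\mu(X^{k-1}+X).
\end{align*}
The last expression equals $\sum_n\zaf{n,1,k-1-n}X^n-X\bP(X,1)$. Now homogenize.
\end{proof}

\subsection{Motivic values}

Let $\varphi=\sum_w\zm w\,w\in\Hb\langle\langle x,y\rangle\rangle$ be the group-like generating series, where $w$ runs over all words in $x$ and $y$. For any series $F$ in $x,y$, define
\[
 F_n(X_0,\ldots,X_n)=\sum_{i_0,\ldots,i_n\geq0}
 \bigl(\text{coefficient of }x^{i_0}yx^{i_1}y\cdots yx^{i_n}\text{ in }F\bigr)\,X_0^{i_0}\cdots X_n^{i_n}.
\]
Write $L_r(X_1,\ldots,X_r)=\sum\zm{k_1,\ldots,k_r}X_1^{k_1-1}\cdots X_r^{k_r-1}$, with $L_0=1$. Since $\varphi$ is group-like and has no linear term,
\begin{align*}
 \varphi_r(X_0,\ldots,X_r)&=L_r(X_0-X_r,\ldots,X_{r-1}-X_r),\\
 (\varphi^{-1})_r(X_0,\ldots,X_r)&=(-1)^rL_r(X_0-X_r,\ldots,X_0-X_1).
\end{align*}
For $u=\varphi^{-1}y\varphi$ it follows that
\begin{align}\label{eq:u}
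 u_{r+1}(S,X_1,\ldots,X_r,T)
 =\sum_{j=0}^r(-1)^jL_j(S-X_j,\ldots,S-X_1)\,L_{r-j}(X_{j+1}-T,\ldots,X_r-T).
\end{align}
At $S=T=0$, this is the generating series of the motivic symmetric values.

The proof of the next proposition is the depth-three case of the reduction of symmetric values to lower depth, see~\cite{Y} and the formula of Hirose discussed in~\cite{An}. We include it because we need the product terms exactly.

\begin{prop}\label{prop:y-motivic}
For $2\leq r\leq k-1$ one has $\rho(y_r)=\zm{r,k-r}$.
\end{prop}

\begin{proof}
Let $Z^*(X,Y)$ and $\Pi(X,Y)$ be the weight-$k$ parts of $L_2(X,Y)$ and $L_1(X)L_1(Y)$. As $\zm k=0$ in $\Hb$, the regularized double shuffle relations read
\[
 Z^*(X,Y)+Z^*(Y,X)=\Pi(X,Y)=Z^*(X+Y,Y)+Z^*(X+Y,X).
\]
Evaluating at $(0,1)$ and $(1,1)$ gives $Z^*(0,1)=-Z^*(1,0)=Z^*(1,1)=\rho(\mu)$. Hence
\[
 \widehat Z=Z^*-\rho(\mu)Y^m=\sum_{r=2}^{k-1}\zm{r,k-r}X^{r-1}Y^{k-r-1}
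\]
is a solution whose symmetrization is $\rho(\bP)$. We have to show that $\widehat Z=\rho(\bZ)$.

The motivic associator satisfies Drinfeld's equations, so $\varphi(x,-y)$ is a point of the group $\mathrm{GRT}_1$ over $\Hb$. By~\cite[Proposition~5.7]{Dr}, the series $\psi=\varphi(x,x-y)$ satisfies $x-u=\psi^{-1}(x-y)\psi$. Equivalently, $x\psi-\psi x=y\psi-\psi u$, that is,
\begin{align}\label{eq:special}
 (X_0-X_n)\psi_n(X_0,\ldots,X_n)
 =\psi_{n-1}(X_1,\ldots,X_n)-\sum_{j=0}^{n-1}\psi_j(X_0,\ldots,X_j)\,u_{n-j}(X_j,\ldots,X_n).
\end{align}
We have $\psi_0=u_1=1$. The cases $n=1,2$ give $\psi_1=0$ and $(X_0-X_2)\psi_2=-u_2$. The coefficients of $u_2$ are multiples of single zeta values, so $\psi_2$ vanishes in weight $k$. In this weight, the case $n=3$ therefore gives $(X_0-X_3)\psi_3=-u_3$.

Now take $n=4$ at the point $(0,X,0,Y,0)$. Since $u_2(0,Y,0)=L_1(Y)-L_1(-Y)=0$, we obtain in weight $k$
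\begin{align}\label{eq:u4}
 XY\,u_4(0,X,0,Y,0)=-Y\,u_3(X,0,Y,0)-X\,u_3(0,X,0,Y).
\end{align}
By \eqref{eq:u}, the weight-$k$ part of $u_3(S,X,Y,T)$ is
\begin{align}\label{eq:u3}
 Z^*(X-T,Y-T)-\Pi(X-S,Y-T)+Z^*(Y-S,X-S).
\end{align}
Using this, and \eqref{eq:shuffle} with $X$ replaced by $-X$, we find
\begin{align*}
 u_3(0,X,0,Y)&=\widehat Z(Y-X,Y)-\rho(\bP)(X,Y),\\
 u_3(X,0,Y,0)&=\widehat Z(X-Y,X)-\rho(\bP)(X,Y)=-\widehat Z(Y-X,Y).
\end{align*}
The right-hand side of \eqref{eq:u4} is thus $X\rho(\bP)(X,Y)+(Y-X)\widehat Z(Y-X,Y)$. Its left-hand side is the image under $\rho$ of \eqref{eq:middle-one}. Comparing the two gives $\widehat Z=\rho(\bZ)$.
\end{proof}

\section{Formal finite multiple zeta values modulo \texorpdfstring{$p^2$}{p2}}\label{sec:mod-p2}

Let $\delta$ be the derivation of $\h^1$, for concatenation, defined by $\delta(z_n)=nz_{n+1}$.

\begin{dfn}
The algebra $\ZBf$ is the quotient of $(\h^1,*)[t]$ by the ideal generated by $t^2$ and by the elements
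\begin{align}\label{eq:linear-shuffle}
 w\shuffle v-(-1)^{\wt(w)}\bigl(R(w)v+t\,R(\delta w)v\bigr)
\end{align}
for all words $w,v\in\h^1$. The class of $z_{k_1}\cdots z_{k_r}$ is $\zbf{k_1,\ldots,k_r}$.
\end{dfn}

The case of \eqref{eq:linear-shuffle} in which $v$ is empty is the \emph{reversal relation}. Since $\ZBf/t\ZBf=\ZAf$ and $t^2=0$, the product $t\xi\in\ZBf$ is well defined for $\xi\in\ZAf$.

The values $\zeta_{\A_2}$ define a homomorphism $\ZBf\to\A_2$ with $t\mapsto p$. Indeed, they satisfy the stuffle product. The value on $w\shuffle v$ is the sum of the coefficients of degree less than $p$ in the product of the one-variable multiple polylogarithms attached to $w$ and $v$. Replacing each summation variable $i$ belonging to $w$ by $p-i$, and using
\[
 (p-i)^{-n}\equiv(-1)^n\bigl(i^{-n}+np\,i^{-n-1}\bigr)\pmod{p^2},
\]
gives \eqref{eq:linear-shuffle}.

The second realization is given by the $t$-adic symmetric values. The coefficients of the series $u_{r+1}(t,X_1,\ldots,X_r,0)$ satisfy the stuffle product and the $t$-adic linear shuffle relation, whose reduction modulo $t^2$ is \eqref{eq:linear-shuffle}. Jarossay~\cite[Propositions~3.2.5 and~3.4.1]{J} deduced this from the regularized double shuffle relations, so it holds in $\Hb$. See also~\cite{OSY,An}. We obtain a homomorphism of $\QQ[t]$-algebras
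\begin{gather*}
 \rho_2:\ZBf\longrightarrow\Hb[t]/(t^2),\\
 \sum\zbf{k_1,\ldots,k_r}X_1^{k_1-1}\cdots X_r^{k_r-1}\longmapsto u_{r+1}(t,X_1,\ldots,X_r,0),
\end{gather*}
which reduces to $\rho$ modulo $t$. Since $\rho_2(t\xi)=t\rho(\xi)$, Theorem~\ref{thm:BR}(iii) shows that multiplication by $t$ is injective on $V_k$, and that $\rho_2$ is injective on $tV_k$.

\subsection{Depths one and two}

\begin{lem}\label{lem:depth-one}
For $n\geq1$ one has $\zbf n=n\,t\,\zzf{n+1}$.
\end{lem}

\begin{proof}
For $n=1$, the left-hand side vanishes by reversal, and $\zzf2=0$. Let $n\geq2$. All depth-one values are multiples of $t$, so the product of two of them is zero. Hence $\zbf{a,b}+\zbf{b,a}=-\zbf n$ for $a+b=n$. The relation \eqref{eq:linear-shuffle} for $w=z_1$ and $v=z_{n-1}$ is
\[
 \sum_{a+b=n}\zbf{a,b}+\zbf{n-1,1}+\zbf{1,n-1}=-t\,\zaf{2,n-1}.
\]
Its two sides are $-\frac{n+1}2\zbf n$ and $-\binom{n+1}2t\,\zzf{n+1}$.
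\end{proof}

Put
\begin{align*}
 \bD(X,Y)&=\sum_{a+b=k-1}\zbf{a,b}X^{a-1}Y^{b-1},\\
 f(X,Y)&=\sum_{a+b=k-1}(-1)^a\binom{k-1}aX^{a-1}Y^{b-1}
 =\frac{(Y-X)^{k-1}-Y^{k-1}+X^{k-1}}{XY},
\end{align*}
where $a,b\geq1$. Since depth-two values of even weight vanish in $\ZAf$, the terms with $t$ disappear from \eqref{eq:linear-shuffle} in depth two and weight $k-1$. Therefore $D=\bD$ satisfies
\begin{align}\label{eq:fay}
 D(X,Y)+D(Y,X)=0,\qquad D(X+Y,Y)+D(X+Y,X)+D(-X,Y)=0.
\end{align}
Let $F_k$ be the space of homogeneous polynomials $D\in\QQ[X,Y]$ of degree $k-3$ which satisfy \eqref{eq:fay}. Its dimension is known, compare~\cite{HST}, and we recall the short argument.

\begin{lem}\label{lem:fay}
One has $\dim_\QQ F_k=\lfloor(k-1)/3\rfloor$.
\end{lem}

\begin{proof}
Put $g(X,Y)=D(X,-Y)$. As the degree is odd, \eqref{eq:fay} says that $g$ is symmetric and that $g(x_1,x_2)+g(x_2,x_3)+g(x_3,x_1)=0$ on the plane $x_1+x_2+x_3=0$. Thus $\dim_\QQ F_k$ is the multiplicity of the two-dimensional irreducible representation of $\mathfrak S_3$ in the polynomials of degree $k-3$ on this plane. This multiplicity is $(k-2-\chi)/3$, where $\chi\in\{-1,0,1\}$ is the trace of a three-cycle. It is therefore the integer nearest to $(k-2)/3$.
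\end{proof}

\subsection{Double values of odd weight}

To a solution $Z$ we attach the polynomial
\begin{align}\label{eq:C}
 C(X,Y)=(\partial_1Z)(X,Y)-(\partial_1Z)(Y,X)=\bigl((\partial_1+\partial_2)Z-\partial_2P\bigr)(X,Y).
\end{align}
For $Z=\bZ$ we call it $\bC$. The coefficient of $X^{a-1}Y^{b-1}$ in $\bC$ is $a\,y_{a+1}-b\,y_{b+1}$. Define
\[
 \zl=\frac1{k-1}\Bigl(\zbf{k-2,1}-t\bigl((k-2)y_{k-1}-y_2\bigr)\Bigr).
\]
This element reduces to $\zzf{k-1}$ modulo $t$.

\begin{prop}\label{prop:double}
One has $\bD=\zl f+t\,\bC$ and $\rho_2(\zl)=\zm{k-1}$. In particular, \eqref{eq:intro-double} holds.
\end{prop}

\begin{proof}
We first compute modulo $tV_k$. Let
\[
 A(X,Y,W)=\sum_{a+b+c=k-1}\zbf{a,b,c}X^{a-1}Y^{b-1}W^{c-1}.
\]
By Lemma~\ref{lem:depth-one}, the products $\zbf a\zbf{b,c}$ of weight $k-1$ belong to $tV_k$. Expanding them by the stuffle product gives
\begin{align}\label{eq:stuffle-three}
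 0\equiv{}&A(X,Y,W)+A(Y,X,W)+A(Y,W,X)\\
 &+\frac{\bD(X,W)-\bD(Y,W)}{X-Y}+\frac{\bD(Y,X)-\bD(Y,W)}{X-W}.\notag
\end{align}
In depth three and weight $k-1$, the terms with $t$ in \eqref{eq:linear-shuffle} also belong to $tV_k$. Reversal gives $A(W,Y,X)\equiv-A(X,Y,W)$, and the case $w=z_1$ gives
\begin{align}\label{eq:shuffle-three}
 A(0,X,Y)+A(X,X,Y)+A(X,Y,Y)+A(X,Y,0)\equiv0.
\end{align}
Subtract from \eqref{eq:stuffle-three} the same congruence with $X$ and $W$ interchanged. By reversal and the antisymmetry of $\bD$, the result is
\[
 -2A(X,Y,W)\equiv\frac{\bD(X,W)-\bD(Y,W)}{X-Y}+\frac{\bD(X,Y)-\bD(X,W)}{Y-W}.
\]
When this is inserted in \eqref{eq:shuffle-three}, the terms with denominator $X-Y$ cancel by antisymmetry, and we are left with
\[
 \bigl((\partial_1+\partial_2)\bD\bigr)(X,Y)+\frac{\bD(X,Y)-\bD(0,Y)}X+\frac{\bD(X,Y)-\bD(X,0)}Y\equiv0.
\]
In terms of coefficients, $(a+1)\zbf{a+1,b}+(b+1)\zbf{a,b+1}\equiv0$ for $a+b=k-2$. The coefficients of $f$ satisfy the same recurrence, so $\bD\equiv\zl f$. Hence $\bD-\zl f-t\,\bC$ has coefficients in $tV_k$.

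It remains to show that $\rho_2$ kills this polynomial. The constant term of $\rho_2(\bD)$ is $\zm{k-1}f$. The coefficient of $t$ is the derivative of \eqref{eq:u3} with respect to $S$ at $S=T=0$, namely
\[
 (\partial_1\Pi)(X,Y)-\bigl((\partial_1+\partial_2)Z^*\bigr)(Y,X)
 =(\partial_1Z^*)(X,Y)-(\partial_1Z^*)(Y,X).
\]
By Proposition~\ref{prop:y-motivic}, this is $\rho(\bC)$. Thus $\rho_2(\bD)=\zm{k-1}f+t\rho(\bC)$. The coefficient of $X^{k-3}$ gives $\rho_2(\zl)=\zm{k-1}$, and the proposition follows.
\end{proof}

\section{Products of Eisenstein series}\label{sec:eisenstein}

This section contains classical material from~\cite{KoZ,Za1,GKZ}, in the normalization that we need. For a function $Q(X,Y)$ put
\[
 (\T Q)(X,Y)=Q(X,Y)-Q(X+Y,Y)-Q(X+Y,X).
\]
Let $n\geq4$ be even. Denote by $O_n$ the space of symmetric homogeneous polynomials in $\QQ[X,Y]$ of degree $n-2$ which are odd in each variable. With $R_n=(X^n+Y^n)/(XY)$, define
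\[
 W_n^{\mathrm{odd}}=\{Q\in O_n:\T Q=0\},\qquad
 \widehat W_n^{\mathrm{odd}}=\{Q\in O_n\oplus\QQ R_n:\T Q=0\}.
\]
The first space consists of the odd period polynomials, and it has dimension $\dim_\QQ\Sc_n$ by the Eichler--Shimura theorem. A direct calculation gives
\begin{align}
 \T R_n&=-\frac{(X+Y)^{n+1}-X^{n+1}-Y^{n+1}}{XY(X+Y)},\label{eq:TR}\\
 \T\bigl(X^{n-3}Y+XY^{n-3}\bigr)&=-\bigl(X^{n-2}+Y^{n-2}+(X+Y)^{n-2}\bigr).\label{eq:Tboundary}
\end{align}

We use two facts about the forms \eqref{eq:eisenstein}. The first is Ramanujan's identity~\cite{Ra}
\begin{align}\label{eq:ramanujan}
 \frac{n+1}2G_n=\sum_{a+b=n}G_aG_b+\frac{G_{n-2}'}{n-2}=\sum_{a+b=n}E_{a,b},
\end{align}
where $a,b\geq2$ are even. The second is that $G_n$ and the forms $E_{a,b}$ with $a+b=n$ span $\M_n$, see~\cite{KoZ}. By \eqref{eq:ramanujan}, the $E_{a,b}$ alone span $\M_n$. Put
\[
 \bQ_n(X,Y)=\sum_{\substack{a+b=n\\a,b\geq2\text{ even}}}E_{a,b}X^{a-1}Y^{b-1}-\frac12G_nR_n(X,Y).
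\]

\begin{prop}\label{prop:eisenstein}
The map $\ell\mapsto\ell(\bQ_n)$ is an isomorphism $\M_n^*\to\widehat W_n^{\mathrm{odd}}$. It restricts to an isomorphism $(\M_n/\QQ G_n)^*\to W_n^{\mathrm{odd}}$.
\end{prop}

\begin{proof}
Let $e(X)=X^{-1}-2\sum_{a\geq2\text{ even}}G_aX^{a-1}$. Up to a linear function, this is the Weierstrass zeta function of the lattice $2\pi i(\ZZ+\ZZ\tau)$, and the Weierstrass $\wp$-function is
\[
 \wp(X)=X^{-2}+2\sum_{a\geq4\text{ even}}(a-1)G_aX^{a-2}.
\]
For $(x_1,x_2,x_3)=(X,Y,-X-Y)$, the addition theorem states that $\bigl(\sum_ie(x_i)\bigr)^2=\sum_i\wp(x_i)$. Since $e$ is odd, this can be written as
\[
 \T\bigl(e(X)e(Y)\bigr)=\frac12\sum_{i=1}^3\bigl(\wp(x_i)-e(x_i)^2\bigr).
\]
By \eqref{eq:ramanujan}, the coefficient of $X^{n-2}$ in $\wp(X)-e(X)^2$ is $4G_{n-2}'/(n-2)$. On the other hand, $\bQ_n$ is the sum of the part of degree $n-2$ of $\frac14e(X)e(Y)$ and of
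\[
 \frac{G_{n-2}'}{2(n-2)}\bigl(X^{n-3}Y+XY^{n-3}\bigr).
\]
Together with \eqref{eq:Tboundary}, this shows that $\T\bQ_n=0$.

The map in the statement is therefore well defined. It is injective because the coefficients of $\bQ_n$ span $\M_n$. It is surjective because $\dim_\QQ\widehat W_n^{\mathrm{odd}}\leq\dim_\QQ\Sc_n+1=\dim_\QQ\M_n$. Finally, $\ell(\bQ_n)$ is a polynomial exactly when $\ell(G_n)=0$.
\end{proof}

We also record that
\begin{align}\label{eq:dim-sum}
 \dim_\QQ\M_n+\dim_\QQ\M_{n-2}=\lfloor n/6\rfloor+1,
\end{align}
which follows from $(1+s^2)/((1-s^4)(1-s^6))=1/((1-s^2)(1-s^6))$.

\section{The two modular quotients}\label{sec:quotients}

From now on, solutions have rational coefficients. We identify them with linear forms on $V_k$ by Theorem~\ref{thm:BR}(ii).

\subsection{Modular forms of weight \texorpdfstring{$k-2$}{k-2}}

For a polynomial $g$ put
\[
 (\K g)(X,Y)=(\partial_1g)(X+Y,Y)+(\partial_1g)(X+Y,X).
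\]
The following lemma connects double values modulo $p^2$ with the three-term operator $\T$.

\begin{lem}\label{lem:K}
For every solution $Z$ one has $\K C=\T(\partial_1\partial_2P)$. Moreover, $\K f=-m\,\T R_m$.
\end{lem}

\begin{proof}
By the chain rule and \eqref{eq:C},
\[
 \frac{\partial^2}{\partial X\,\partial Y}Z(X+Y,Y)
 =\bigl(\partial_1(\partial_1+\partial_2)Z\bigr)(X+Y,Y)
 =(\partial_1\partial_2P+\partial_1C)(X+Y,Y).
\]
Adding the same identity with $X$ and $Y$ interchanged, and using \eqref{eq:shuffle}, proves the first assertion.

For the second, put $N=(X+Y)^{k-1}-X^{k-1}-Y^{k-1}$. Then $f(X+Y,Y)=N/(Y(X+Y))$, and Euler's identity gives
\begin{align*}
 \K f&=\frac{\partial}{\partial X}\frac N{Y(X+Y)}+\frac{\partial}{\partial Y}\frac N{X(X+Y)}\\
 &=\frac{X\partial_1N+Y\partial_2N-N}{XY(X+Y)}=\frac{mN}{XY(X+Y)}.
\end{align*}
Now apply \eqref{eq:TR}.
\end{proof}

\begin{proof}[Proof of Main Theorems~\ref{main:double} and~\ref{main:lower}]
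Formula \eqref{eq:intro-double} is Proposition~\ref{prop:double}. Since $\rho_2(\zl)=\zm{k-1}\neq0$, the sum
\[
 \widetilde V_k=\QQ\zl\oplus tV_k\subset\ZBf
\]
is direct. A linear form on $\widetilde V_k$ is thus a pair $(c,Z)$, where $c\in\QQ$ is its value on $\zl$ and $Z$ is a solution. Let $U_k\subset\widetilde V_k$ be the span of the coefficients of $\bD$. The form $(c,Z)$ sends $\bD$ to $cf+C$, which belongs to $F_k$ by \eqref{eq:fay}. Hence the annihilator $U_k^\perp$ is the kernel of
\begin{align}\label{eq:to-fay}
 \widetilde V_k^*\longrightarrow F_k,\qquad(c,Z)\longmapsto cf+C.
\end{align}
For even $k$ one has $\lfloor(k-1)/3\rfloor=k/2-1-\lfloor k/6\rfloor$. Therefore \eqref{eq:dim-V}, Lemma~\ref{lem:fay} and \eqref{eq:dim-sum} give
\begin{align}\label{eq:lower-bound}
 \dim_\QQ U_k^\perp\geq\dim_\QQ\widetilde V_k-\dim_\QQ F_k
 =\lfloor k/6\rfloor-\dim_\QQ\Sc_k=\dim_\QQ\M_m.
\end{align}

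If $cf+C=0$, then $\T(\partial_1\partial_2P-mcR_m)=0$ by Lemma~\ref{lem:K}. Moreover, $\partial_1\partial_2P\in O_m$, because $P$ is symmetric and even in each variable. We obtain a linear map
\begin{align}\label{eq:to-periods}
 U_k^\perp\longrightarrow\widehat W_m^{\mathrm{odd}},\qquad(c,Z)\longmapsto\partial_1\partial_2P-mcR_m.
\end{align}
Suppose that $(c,Z)$ is in its kernel. Then $c=0$, since $R_m$ is not a polynomial. It follows that $P$ is a multiple of $X^m+Y^m$, so $P=0$ by \eqref{eq:P11}. Now $C=0$ and \eqref{eq:C} give $(\partial_1+\partial_2)Z=0$. Thus $Z$ is a multiple of $(X-Y)^m$, and $Z(0,Y)=0$ forces $Z=0$.

So \eqref{eq:to-periods} is injective. By Proposition~\ref{prop:eisenstein} and \eqref{eq:lower-bound}, it is an isomorphism and equality holds in \eqref{eq:lower-bound}. Consequently \eqref{eq:to-fay} is surjective. This means that $\dim_\QQ U_k=\lfloor(k-1)/3\rfloor$ and that \eqref{eq:fay} gives all linear relations among the coefficients of $\bD$. Main Theorem~\ref{main:double} follows.

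Composing the isomorphism of Proposition~\ref{prop:eisenstein} with the inverse of \eqref{eq:to-periods} gives an isomorphism $\M_m^*\to U_k^\perp$. It takes $\ell$ to the pair $(c,Z)$ with
\[
 \partial_1\partial_2P-mcR_m=\ell(\bQ_m).
\]
Its transpose is a surjection $\widetilde\Phi:\widetilde V_k\to\M_m$ with kernel $U_k$. Comparing coefficients in the last display, we find
\[
 \widetilde\Phi\bigl(t\,\zzf{a+1}\zzf{b+1}\bigr)=\frac{E_{a,b}}{ab},
 \qquad
 \widetilde\Phi(\zl)=\frac{G_m}{2m}.
\]
Define $\Phi_k^-(\xi)=\widetilde\Phi(t\xi)$. This map has the required values and kernel, and it is surjective because the $E_{a,b}$ span $\M_m$.
\end{proof}

The resulting supercongruences can be written down explicitly. Indeed, Proposition~\ref{prop:double} and Lemma~\ref{lem:K} give
\begin{align}\label{eq:explicit}
 \K\bD=\T\bigl(t\,\partial_1\partial_2\bP-m\,\zl R_m\bigr),
\end{align}
and $\widetilde\Phi$ takes this identity to the addition theorem $\T\bQ_m=0$.

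\begin{ex}
Let $k=10$ and write $h_a=\zbf{a,9-a}$. The second relation in \eqref{eq:fay} gives $14h_8+7h_7+3h_6+h_5=0$. After eliminating $h_5$, the values of \eqref{eq:explicit} at $(1,0)$ and $(1,1)$ become
\begin{align*}
 h_7&=-36\,\zl+t\bigl(12\,\zzf3\zzf7+8\,\zzf5^2\bigr),\\
 336h_8+102h_7+32h_6&=2040\,\zl-t\bigl(792\,\zzf3\zzf7+240\,\zzf5^2\bigr).
\end{align*}
Eliminating $\zl$ yields \eqref{eq:intro-example}. For $p=13$, the three harmonic sums in \eqref{eq:intro-example} are congruent to $16$, $144$ and $15$ modulo $169$, and both sides are congruent to $65$. Since $\Phi_{10}^-(\zzf5^2)=G_4^2/16\neq0$, the element $t\,\zzf5^2$ is not a combination of the $h_a$.
\end{ex}

\subsection{Cusp forms of weight \texorpdfstring{$k+2$}{k+2}}

\begin{prop}\label{prop:middle-annihilator}
A solution $Z$ annihilates all values $\zaf{a,1,b}$ of weight $k$ if and only if
\begin{align}\label{eq:Z-from-Q}
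 Z(X,Y)=\frac{Q(X-Y,Y)}{XY}
\end{align}
for some $Q\in W_{k+2}^{\mathrm{odd}}$. Every $Q\in W_{k+2}^{\mathrm{odd}}$ occurs, and $Q=XYP$.
\end{prop}

\begin{proof}
Let $Z$ be a solution and put $Q=XYP\in O_{k+2}$. By Lemma~\ref{lem:middle-one}, $Z$ annihilates the given values if and only if $XP(X,Y)+(Y-X)Z(Y-X,Y)=0$. After replacing $X$ by $Y-X$, this is \eqref{eq:Z-from-Q}.

Now let $Q\in O_{k+2}$ be arbitrary, and define a rational function $Z$ by \eqref{eq:Z-from-Q}. Then
\begin{align*}
 Z(X+Y,Y)+Z(X+Y,X)&=\frac{Q(X,Y)}{XY},\\
 Z(X,Y)+Z(Y,X)&=\frac{Q(X,Y)+(\T Q)(-X,Y)}{XY}.
\end{align*}
Hence \eqref{eq:shuffle} holds if and only if $\T Q=0$. In that case $P=Q/(XY)$, which is even in each variable.

It remains to see that $Z$ is a polynomial with $Z(0,Y)=0$ when $\T Q=0$. Setting $Y=0$ in $\T Q=0$ gives $Q(X,X)=0$. As $Q$ is symmetric, it is divisible by $(X-Y)^2$. As it is odd in $Y$, it is also divisible by $Y(X+Y)^2$. Thus $X^2Y$ divides $Q(X-Y,Y)$.
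\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:upper}]
By Propositions~\ref{prop:eisenstein} and~\ref{prop:middle-annihilator}, the equation $XYP=\ell(\bQ_{k+2})$ defines an isomorphism $\ell\mapsto Z$ from $(\M_{k+2}/\QQ G_{k+2})^*$ onto the annihilator of the values $\zaf{a,1,b}$. Let $\Phi_k^+$ be its transpose. This map is surjective, and its kernel is the span of these values. Comparing the coefficients of $X^rY^s$ for odd $r,s\geq3$ gives $\Phi_k^+(\zzf r\zzf s)=E_{r+1,s+1}=G_{r+1}G_{s+1}$. By \eqref{eq:dim-V} and \eqref{eq:dim-sum}, the kernel has dimension
\[
 \frac k2-2-\dim_\QQ\Sc_k-\dim_\QQ\Sc_{k+2}
 =\frac k2-1-\left\lfloor\frac{k+2}6\right\rfloor
 =\left\lfloor\frac{k-2}3\right\rfloor.\qedhere
\]
\end{proof}

\begin{ex}
The first weight in which the values $\zaf{a,1,b}$ fail to span $V_k$ is $k=10$. The classical identity $84G_4G_8+50G_6^2=143G_{12}$ shows that their span contains $42\,\zzf3\zzf7+25\,\zzf5^2$. Up to scalars, it contains no other combination of these two products. Explicitly, \eqref{eq:middle-one} at $(2,1)$ gives
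\[
 \sum_{a=1}^{8}2^a\,\zaf{a,1,9-a}=-9\bigl(42\,\zzf3\zzf7+25\,\zzf5^2\bigr).
\]
\end{ex}

\subsection{Independence of the two maps}

\begin{proof}[Proof of Main Theorem~\ref{main:joint}]
Both maps are surjective, so it suffices to show that no nonzero solution $Z$ annihilates both kernels. Suppose that $Z$ does. Since $Z$ vanishes on $\ker\Phi_k^-$, it has the form $\ell\circ\Phi_k^-$ with $\ell\in\M_m^*$. Hence $C=-cf$ for some $c\in\QQ$. Since $Z$ vanishes on $\ker\Phi_k^+$, it is given by \eqref{eq:Z-from-Q} for some nonzero $Q\in W_{k+2}^{\mathrm{odd}}$.

Write $Q(X,1)=\alpha X^\nu+O(X^{\nu+2})$, where $\alpha\neq0$ and $\nu$ is odd, and put $j=k-\nu>0$. The relation $\T Q=0$ gives
\[
 Q(1+X,1)=Q(X,1)-Q(X,1+X)=\alpha X^\nu\bigl(1-(1+X)^j\bigr)+O(X^{\nu+3}).
\]
Since $Z(X,1)=-Q(1-X,1)/X$, it follows that
\[
 Z(X,1)=\alpha\Bigl(jX^\nu-\binom j2X^{\nu+1}\Bigr)+O(X^{\nu+2}),
 \qquad P(X,1)=\alpha X^{\nu-1}+O(X^{\nu+1}).
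\]
Both polynomials are homogeneous of degree $m=\nu+j-2$, so \eqref{eq:C} yields
\[
 C(X,1)=\alpha(j\nu-j+1)X^{\nu-1}
 +\alpha\Bigl(j(j-2)-(\nu+1)\binom j2\Bigr)X^\nu+O(X^{\nu+1}).
\]
The first coefficient is nonzero. Thus $c\neq0$, and $f(0,1)\neq0$ forces $\nu=1$ and $j=k-1$. But then
\[
 C(X,1)=\alpha(1-jX)+O(X^2),\qquad
 f(X,1)=-j\Bigl(1-\frac{j-1}2X\Bigr)+O(X^2).
\]
These are not proportional, since $j\neq-1$. This contradicts $C=-cf$.
\end{proof}

We finish with the consequences for the actual harmonic sums. Multiplication by $p$ identifies $\A$ with $p\A_2$.

\begin{cor}\label{cor:actual}
Let $k\geq6$ be even.
\begin{enumerate}[(i)]
\item The values $\zb{a,b}$ of weight $k-1$ span a space of dimension at most $\lfloor(k-1)/3\rfloor$. The values $\za{a,1,b}$ of weight $k$ span a space of dimension at most $\lfloor(k-2)/3\rfloor$.
\item If $\sum c_{a,b}E_{a,b}=0$ in $\M_{k-2}$ with $c_{a,b}\in\QQ$, then $p\sum ab\,c_{a,b}\,\zz{a+1}\zz{b+1}$ is a rational linear combination of the values $\zb{a,b}$ of weight $k-1$.
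\item If $\sum c_{r,s}G_{r+1}G_{s+1}\in\QQ G_{k+2}$, where $c_{r,s}\in\QQ$ and the sum is over odd $r,s\geq3$ with $r+s=k$, then $\sum c_{r,s}\,\zz r\zz s$ is a rational linear combination of the values $\za{a,1,b}$ of weight $k$.
\item The space of finite multiple zeta values of weight $k$ and depth at most four is spanned by the elements
\[
 \za{a,1,b}\qquad\text{and}\qquad
 \frac1p\left(\zb{a,b}-\frac{(-1)^a}{k-1}\binom{k-1}a\zb{k-2,1}\right),
\]
where $a+b=k-1$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply the homomorphisms $\ZAf\to\A$ and $\ZBf\to\A_2$ to the main theorems. For~(iv), note that by \eqref{eq:intro-double} the formal versions of the differences in parentheses span $U_k\cap tV_k=t\ker\Phi_k^-$.
\end{proof}

\end{document}
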